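\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[See-saw identities and the finite Gan-Gross-Prasad problem]{On see-saw identities and the Gan-Gross-Prasad problem for finite classical groups}
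\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z. Wang's theorem on the Bessel and Fourier-Jacobi multiplicities of finite orthogonal and symplectic groups. These multiplicities satisfy a see-saw identity in every corank. The known description of the theta correspondence turns this identity into a linear system on pairs of Lusztig symbols, and we show that the system has a one-dimensional space of solutions. One argument covers both models and all symbols.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be a finite field with $q$ odd. Fix a nontrivial additive character $\psi$ of $\Fq$, and put $\psi_b(x)=\psi(bx)$ for $b\in\Fq^\times$. A \emph{space} is a finite-dimensional $\Fq$-vector space $E$ with a nondegenerate symmetric or alternating form $(\,,)$. Its \emph{type} is orthogonal or symplectic accordingly, and $G(E)$ is its full isometry group. We denote by $\HH$ a hyperbolic plane, and by $\langle b\rangle$ a line spanned by a vector $v_0$ with $(v_0,v_0)=b$. For representations of a finite group, $\langle\pi,\sigma\rangle$ stands for $\dim\Hom(\pi,\sigma)$.

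The Gan-Gross-Prasad problem asks for the following two families of multiplicities.

\subsection{Bessel case}
Let $E$ and $E_0$ be orthogonal spaces with $\dim E-\dim E_0=2r+1>0$. Then $E\cong E_0\oplus\langle b\rangle\oplus\HH^r$, with $b$ unique up to squares. Let $N_r$ be the unipotent radical of the parabolic subgroup of $G(E)$ fixing a complete isotropic flag in $\HH^r$. Let $\nu$ be the generic character of $N_r$ attached to $v_0$, and let $H=G(E_0)\ltimes N_r$. For representations $\pi$ of $G(E)$ and $\pi'$ of $G(E_0)$, put
\[
m(\pi,\pi')=m(\pi',\pi)=\dim\Hom_H(\pi,\pi'\otimes\nu).
\]
For $r=0$ this is the multiplicity of $\pi'$ in the restriction of $\pi$.

\subsection{Fourier-Jacobi case}
Let $E=E_0\oplus\HH^r$ be symplectic, with $N_r$ and $H$ as before. Now $\nu$ is the Weil representation $\omega_\psi$ of the Jacobi group of $E_0$, tensored with a generic character of the upper unitriangular subgroup of $\mathrm{GL}_r(\Fq)$. Put
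\[
m_\psi(\pi,\pi')=\dim\Hom_H(\pi,\pi'\otimes\nu).
\]
For $r=0$ this is the multiplicity of $\pi'$ in $\pi\otimes\overline{\omega_\psi}$. Both models are written out in Subsection \ref{models}.

Over local fields these multiplicities are the subject of the conjectures in \cite{GGP}, and Gan--Ichino \cite{GI} and Atobe \cite{At} deduced the Fourier-Jacobi case from the Bessel case by see-saw arguments. Over $\Fq$, Reeder \cite{R} computed the restriction of Deligne-Lusztig characters, and Liu and Wang \cite{LW1,LW2} applied see-saw arguments to unipotent representations. Wang \cite{W1} then reduced the problem for arbitrary representations of orthogonal and symplectic groups to one about uniform representations. His theorem underlies the later work \cite{W2,W3,W4,LiW}.

The proof in \cite{W1} is the only one we know. It reduces to $r=0$ by inducing an auxiliary cuspidal representation, a step in which $q$ is taken large. It then runs one induction on defects and another on bipartitions. Each has a vanishing and a non-vanishing part, is divided into cases according to the symbols, and is afterwards transferred to the Bessel case. The purpose of this paper is to replace all of this by a uniqueness statement for a linear system.

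\subsection{Classification of the irreducible representations}\label{class}
We record a Lusztig symbol as a triple $\Lambda=(d;\alpha,\beta)$, where $d\in\mathbb Z$ is its defect and $(\alpha,\beta)$ is its bipartition, in the conventions of \cite{P2,W1}. We call $\Lambda$ even or odd according to the parity of $d$, and we put
\[
\rk\,\Lambda=|\alpha|+|\beta|+\lfloor d^2/4\rfloor,\qquad \Lambda^t=(-d;\beta,\alpha),\qquad \zero=(0;\varnothing,\varnothing),\qquad \one=(1;\varnothing,\varnothing).
\]

Lusztig's Jordan decomposition \cite{L,AMR,P3} parametrizes the irreducible representations of $\Sp_{2n}(\Fq)$, $\OO^\pm_{2n}(\Fq)$ and $\SO_{2n+1}(\Fq)$ by \emph{labels} $(\rho,\Lambda,\Lambda')$.
\begin{itemize}
\item The datum $\rho$ consists of the part $s_0$ of the semisimple parameter with eigenvalues different from $\pm1$, and a unipotent representation of the centralizer of $s_0$. We write $2|\rho|$ for the number of eigenvalues of $s_0$, and $-\rho$ for the datum with $s_0$ replaced by $-s_0$.
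\item The symbols $\Lambda$ and $\Lambda'$ belong to the eigenvalues $1$ and $-1$, and $n=|\rho|+\rk\,\Lambda+\rk\,\Lambda'$.
\item For $\Sp_{2n}$, $\Lambda$ is odd and $\Lambda'$ is even. For $\OO^\pm_{2n}$ both are even, and for $\SO_{2n+1}$ both are odd. The odd symbols in a label have defect $1$ modulo $4$.
\end{itemize}
Changing the Lusztig correspondence changes a label only by transposing even symbols \cite{P3}. The label of an irreducible representation of $\OO_{2n+1}=\SO_{2n+1}\times\{\pm1\}$ is that of its restriction to $\SO_{2n+1}$.

Let $\pi_\rho$ be the representation of $\Sp_{2|\rho|}(\Fq)$ with label $(\rho,\one,\zero)$. In the expression $m_\psi(\pi_\rho,\pi_{\rho_1})$ the two arguments are to be interchanged if $|\rho|<|\rho_1|$.

\subsection{The main result}
For symbols $X=(d;\alpha,\beta)$ and $X'=(d';\alpha',\beta')$, put $g(X,X')=1$ if
\begin{equation}\label{g}
\bigl|(2\alpha_i+d)-(2\alpha'_i+d')\bigr|=\bigl|(2\beta_i-d)-(2\beta_i'-d')\bigr|=1\quad\text{for all }i\ge1,
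\end{equation}
and $g(X,X')=0$ otherwise. Then $g(X,X')=g(X',X)=g(X^t,X'^t)$. Condition \eqref{g} forces $|d-d'|=1$, and for $d'=d-1$ it says that $\alpha'/\alpha$ and $\beta/\beta'$ are vertical strips. We write
\[
X\approx X'\quad\text{if}\quad g(X,X')+g(X^t,X')>0 .
\]
This relation is unchanged when either symbol is transposed.

Suppose that $d\equiv1\pmod 4$. The set $\mathcal G$ of \cite{W1} consists of the pairs $(X,X')$ with $g(X,X')=1$ and $|d'|<|d|$, together with those with $g(X,X'^t)=1$ and $|d'|>|d|$. So $X\approx X'$ means exactly that $(X,X')$ or $(X,X'^t)$ lies in $\mathcal G$. The notion of a \emph{strongly relevant} pair, a condition on first occurrence indices, is recalled in Subsection \ref{relevant}.

We prove the following statement, which is \cite[Theorems 1.1 and 1.4]{W1}.

\begin{theorem}[Wang]\label{main}
Let $\pi$ and $\pi_1$ be irreducible representations with labels $(\rho,\Lambda,\Lambda')$ and $(\rho_1,\Lambda_1,\Lambda_1')$.

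{\rm(i)} If they are representations of $\Sp_{2n}(\Fq)$ and $\Sp_{2n_1}(\Fq)$ with $n\ge n_1$, then
\[
m_\psi(\pi,\pi_1)=\begin{cases}
m_\psi(\pi_\rho,\pi_{\rho_1})&\text{if $(\pi,\pi_1)$ is strongly relevant, $\Lambda\approx\Lambda_1'$ and $\Lambda_1\approx\Lambda'$},\\
0&\text{otherwise}.
\end{cases}
\]

{\rm(ii)} If they are representations of $\OO^\epsilon_{2n+1}(\Fq)$ and $\OO^{\epsilon'}_{2n_1}(\Fq)$, with $n$ and $n_1$ arbitrary, then
\[
m(\pi,\pi_1)=\begin{cases}
m_\psi(\pi_{-\rho},\pi_{\rho_1})&\text{if $(\pi,\pi_1)$ is strongly relevant, $\Lambda\approx\Lambda_1$ and $\Lambda'\approx\Lambda_1'$},\\
0&\text{otherwise}.
\end{cases}
\]
The numbers $m_\psi(\pi_{\pm\rho},\pi_{\rho_1})$ do not depend on $\psi$. If all four symbols have empty bipartitions, the conditions involving $\approx$ may be omitted.
\end{theorem}

\begin{remark}
Taking $n=n_1$ gives the decompositions of $\pi\otimes\overline{\omega_\psi}$ and of $\pi|_{\OO^{\epsilon'}_{2n}}$ stated in \cite{W1}. The sign in $-\rho$ does not appear there, because for odd orthogonal groups the centralizers of $s_0$ and $-s_0$ are identified so that theta lifting preserves $\rho$; see \cite[Theorem 5.3]{W1}. We need no lower bound on $q$ beyond the validity of Theorem \ref{pan}, whose sources allow any odd $q$.
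\end{remark}

Theorem \ref{main} will follow from a product formula. In Section \ref{howe} we \emph{frame} a representation by specifying the Witt tower to which it is to be lifted. The frame singles out one of the two symbols and an order of its rows, and we call the result $X(\pi)$. It also gives a datum $\rho(\pi)=\pm\rho$. A twist $\pi\mapsto\pi^*$ exchanges the roles of the two symbols. The Bessel and Fourier-Jacobi multiplicities become a single function $m$ on \emph{admissible} pairs of framed representations (Subsection \ref{seesaw}).

\begin{theorem}\label{product}
Let $(\pi,\pi')$ be an admissible pair of framed irreducible representations, with $\rho(\pi)=\rho$ and $\rho(\pi')=\rho'$. Then
\[
m(\pi,\pi')=g\bigl(X(\pi),X(\pi')\bigr)\cdot g\bigl(X(\pi^*),X(\pi'^*)\bigr)\cdot m_0(\rho,\rho'),
\]
where $m_0(\rho,\rho')=m_\psi(\pi_\rho,\pi_{-\rho'})=m_\psi(\pi_{-\rho},\pi_{\rho'})$ is independent of $\psi$.
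\end{theorem}

The proof has two ingredients. The first is the identity $m(\Theta_k\pi,\pi')=m(\pi,\Theta_{1-k}\pi')$, which holds whatever the sizes of the groups, so that no reduction to $r=0$ is needed. The second is that this identity and an evident symmetry determine the dependence of $m$ on the symbols $X(\pi),X(\pi')$ up to a scalar.

As in \cite{W1}, the main outside input is Pan's description of the theta correspondence. We use its later form, with the signs fixed, from \cite{P3}, together with a multiplicity one statement from \cite{MQZ}. No result of \cite{W1} is used, but two of its ideas are: descent to the first occurrence \cite[Proposition 8.5]{W1}, and fixing a sign by comparing a representation with its conjugate \cite[proof of Proposition 7.10]{W1}. The see-saw identity in higher corank is a transfer of models of the kind studied by Gomez and Zhu \cite{GZ}; see \cite{PW,W4} for finite fields. We include a direct proof. The uniform treatment of companion towers follows \cite{SZ,MQZ}, and theta lifting is written with Pieri operators in \cite{MQZ}. What we believe to be new is Theorem \ref{rigid} and the resulting proof.

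The plan of the paper is as follows. In Section \ref{howe} we state the facts on the theta correspondence that we quote, and rewrite them for framed representations. In Section \ref{sec3} we prove the see-saw identity. In Section \ref{sec4} we solve the corresponding equations on symbols. In Section \ref{sec5} we prove Theorems \ref{product} and \ref{main}.

\section{Howe correspondence for finite symplectic and orthogonal groups}\label{howe}

\subsection{Notations}
Let $\xi$ be the quadratic character of $\Fq^\times$. Let $E$ and $E'$ be spaces of different types, the symplectic one having dimension $2n$. As in \cite{MQZ}, $\omega_{E,E'}$ is the restriction to $G(E)\times G(E')$ of the Weil representation of $\Sp(E\otimes E')$ attached to $\psi$ \cite{Ge}, twisted on the orthogonal factor by $(\xi\circ\det)^n$. It takes orthogonal sums in either variable to tensor products. We put $\Theta_{E'}(\pi)=\Hom_{G(E)}(\pi,\omega_{E,E'})$.

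Fix a non-square $a\in\Fq^\times$, and let $aE$ be $E$ with its form multiplied by $a$. For a representation $\pi$ of $G(E)$, let $\pi^c$ be $\pi$ regarded as a representation of $G(aE)$. If $\dim E$ is even, then $aE\cong E$ and $\pi^c$ is the conjugate of $\pi$ by a similitude. Since $\omega_{aE,aE'}\cong\omega_{E,E'}$, theta lifting commutes with $c$.

For orthogonal $E$, let $\chi=\chi_E$ be the spinor character, whose value on the reflection in $v$ is $\xi((v,v))$. Note that $\chi_{aE}=\chi_E\cdot\det$.

The \emph{cuspidal support} of an irreducible representation will mean the classical factor of its cuspidal pair.

\subsection{Pan's result}
For $X=(d;\alpha,\beta)$, write $X\to Z$ if $Z=(1-d;\lambda,\mu)$ and both $\lambda/\beta$ and $\alpha/\mu$ are horizontal strips. This relation is symmetric. Let $\mathcal B$ be the set of pairs $(\Lambda,Z)$ such that $\Lambda$ has defect $1$ modulo $4$, and $\Lambda\to Z$ or $\Lambda^t\to Z^t$.

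\begin{theorem}\label{pan}
There are Lusztig parametrizations $\pi_{\rho,\Lambda,\Lambda'}$ for symplectic and even orthogonal groups, $\sigma_{\rho,\Lambda,\Lambda'}$ for special odd orthogonal groups, and a second one $\hat\pi_{\rho,\Lambda,\Lambda'}$ for symplectic groups, with the following properties.

{\rm(a)} For a pair $(\Sp_{2n},\OO^\pm_{2n_1})$, the representation $\pi_{\rho,\Lambda,\Lambda'}\otimes\pi_{\rho_1,\Lambda_1,\Lambda_1'}$ occurs in $\omega$ if and only if $\rho_1=\rho$, $\Lambda_1'=\Lambda'$ and $(\Lambda,\Lambda_1)\in\mathcal B$.

{\rm(b)} For a pair $(\Sp_{2n},\SO(V))$ with $V$ in a fixed odd Witt class $w_0$, the representation $\hat\pi_{\rho,\Lambda,\Lambda'}\otimes\sigma_{\rho_1,\Lambda_1,\Lambda_1'}$ occurs in $\omega$ if and only if $\rho_1=-\rho$, $\Lambda_1'=\Lambda$ and $(\Lambda_1,\Lambda')\in\mathcal B$.

{\rm(c)} In the parametrizations $\pi$ and $\hat\pi$, the operation $c$ transposes $\Lambda'$. For even orthogonal groups, twisting by $\det$ transposes both symbols. Up to transposing symbols, twisting by $\chi$ replaces $(\rho,\Lambda,\Lambda')$ by $(-\rho,\Lambda',\Lambda)$, and passing to the cuspidal support replaces each symbol $(d;\alpha,\beta)$ by $(d;\varnothing,\varnothing)$.

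{\rm(d)} Every theta lift of an irreducible representation $\pi$ is multiplicity free. All constituents of the lifts of $\pi$ to a given Witt tower have the same cuspidal support, namely the first nonzero lift of the cuspidal support of $\pi$.
\end{theorem}

Parts (a) and (b) are stated in \cite[\S1.3]{P3} and rest on \cite{P1,P2}. For (c) see \cite[\S\S6--9]{P3} and \cite[\S4]{Wa}. The first assertion of (d) is contained in \cite[Theorem 1.4]{MQZ}; for the second see \cite[Theorem 3.7]{AMR} and \cite[Proposition 5.8]{LW2}. None of these statements concerns the Gan-Gross-Prasad problem. We do not assume that $\pi$ and $\hat\pi$ agree; a common parametrization is obtained in \cite{W3} as a consequence of Theorem \ref{main}.

\subsection{Framed representations}
The Witt group of $\Fq$ has two even classes and two odd classes, the latter being $\langle1\rangle$ and $\langle a\rangle$. A \emph{framed representation} is a representation $\pi$ of some $G(E)$ together with a Witt class $w(\pi)$, which must be the class of $E$ if $E$ is orthogonal. We put $n(\pi)=\dim E$.

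For $k\in\mathbb Z$, let $\Theta_k\pi=\Theta_{E'}(\pi)$, framed by $w(\pi)$. Here $E'$ is the space of the other type of dimension $n(\pi)+k$, taken in the class $w(\pi)$ if it is orthogonal. If there is no such space, then $\Theta_k\pi=0$.

We use three operations on framed representations.
\begin{itemize}
\item $\pi^c$ is as above, with frame $a\,w(\pi)$.
\item $\pi^t$ is $\pi\otimes\det$ in the orthogonal case. In the symplectic case it is $\pi$ with the other frame of the same parity.
\item $\pi^*$ is $\pi\otimes\chi$ in the orthogonal case. In the symplectic case it is $\pi$ with frame $w(\pi)-\langle1\rangle$.
\end{itemize}
The involutions $c$ and $t$ commute. Since $\chi_{aE}=\chi_E\cdot\det$ and $\langle a\rangle-\langle1\rangle$ is the nonzero even class, we have
\begin{equation}\label{cstar}
(\pi^c)^*=(\pi^*)^{tc}.
\end{equation}

In the next statement, which only rewrites Theorem \ref{pan}, the symbols have arbitrary defects.

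\begin{proposition}\label{param}
The framed irreducible representations can be parametrized bijectively as $\pi[\rho,X,Y]$, where $X$ and $Y$ run over all symbols, so that the following hold.

{\rm(i)} The frame of $\pi[\rho,X,Y]$ has the parity of $Y$, and the group is symplectic if and only if $X$ and $Y$ have opposite parities. Up to transposing symbols, the label is $(-\rho,Y,X)$ if $X$ is even and $Y$ is odd, and $(\rho,X,Y)$ otherwise.

{\rm(ii)} $\pi[\rho,X,Y]^t=\pi[\rho,X^t,Y^t]$ and $\pi[\rho,X,Y]^c=\pi[\rho,X,Y^t]$.

{\rm(iii)} $\bigoplus_k\Theta_k\pi[\rho,X,Y]=\bigoplus_{X\to Z}\pi[\rho,Z,Y]$.
\end{proposition}

\begin{proof}
Call a symbol \emph{standard} if its defect is $0$ or $1$ modulo $4$. If $X\to Z$, then $X$ is standard if and only if $Z$ is. Put $(\bar X,\bar Y)=(X,Y)$ if $X$ is standard, and $(\bar X,\bar Y)=(X^t,Y^t)$ if not.

Let $Y$ be even. Put $\pi[\rho,X,Y]=\pi_{\rho,\bar X,\bar Y}$. For odd $X$ we must choose a frame. By (a), the lifts of this representation are the $\pi[\rho,Z,Y]$ with $X\to Z$ and the $\pi[\rho,Z,Y^t]$ with $X^t\to Z$. For fixed $\rho$, the Witt class of an even orthogonal space and the sum of the two defects modulo $4$ determine each other. So the two families lie in different classes, and we take the class of the first family as the frame.

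Let $Y$ be odd. By (b), the lifts of the two extensions of $\sigma_{\rho,\Lambda,\Lambda'}$ to $\OO(V)$ have even symbols of defect $1-d$ or $-1-d$, where $d$ is the defect of $\Lambda$, and both values occur. They have different absolute values. By (c) and (d), one extension $\sigma^+_{\rho,\Lambda,\Lambda'}$ therefore accounts for the first value, and the other extension $\sigma^-_{\rho,\Lambda,\Lambda'}$ for the second. If $X$ and $Y$ are both standard or both non-standard, put
\[
\pi[\rho,X,Y]=\begin{cases}
\hat\pi_{-\rho,\bar Y,\bar X}\text{ with frame }w_0&\text{if $X$ is even},\\
\sigma^{\pm}_{\rho,\bar X,\bar Y},\text{ with sign $+$ for standard $X$,}&\text{if $X$ is odd}.
\end{cases}
\]
Otherwise put $\pi[\rho,X,Y]=\pi[\rho,X,Y^t]^c$. This accounts for the other odd frame $aw_0$.

Bijectivity and (i) hold by construction. Part (iii) follows from (a), (b), (d) and the fact that lifting commutes with $c$. Part (ii) follows from (c) and the definitions. For instance, if $\pi[\rho,X,Y]$ is symplectic with frame $w_0$, then $\pi[\rho,X^t,Y^t]=\pi[\rho,X^t,Y]^c$ is the same representation with frame $aw_0$.
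\end{proof}

For $\pi=\pi[\rho,X,Y]$ we write $\rho(\pi)=\rho$ and $X(\pi)=X$. Part (i), Theorem \ref{pan}(c) and \eqref{cstar} give
\begin{equation}\label{star}
\pi^*=\pi[-\rho,\tilde Y,\tilde X]\ \text{ with }\tilde Y\in\{Y,Y^t\},\ \tilde X\in\{X,X^t\},\qquad X\bigl((\pi^c)^*\bigr)=X(\pi^*)^t.
\end{equation}

Define the \emph{size} of $X=(d;\alpha,\beta)$ by $\|X\|=2|\alpha|+2|\beta|+d^2/2$. For $\kappa\in\half+\mathbb Z$, let $\theta_\kappa X$ be the formal sum of the symbols $Z$ with $X\to Z$ and $\|Z\|=\|X\|+\kappa$. The dimension $n(\pi)$ equals $2|\rho|+\|X\|+\|Y\|$ in the orthogonal case, and is smaller by $\half$ in the symplectic case. Hence, extending the notation linearly in the first symbol,
\begin{equation}\label{theta}
\Theta_k\pi[\rho,X,Y]=\pi[\rho,\theta_{\kappa}X,Y],\qquad \kappa=\begin{cases}k-\half&\text{if $\pi[\rho,X,Y]$ is symplectic},\\ k+\half&\text{if it is orthogonal}.\end{cases}
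\end{equation}

\section{The see-saw identity in arbitrary corank}\label{sec3}

\subsection{The mixed model}
Let $E=\Fq e\oplus E^-\oplus\Fq e'$, where $e$ and $e'$ are isotropic, orthogonal to $E^-$, and satisfy $(e,e')=1$. The stabilizer of $e$ is $G(E^-)\ltimes N$. The elements $u(y,z)$ of $N$ are determined by
\[
u(y,z)e'=e'+y+ze,\qquad y\in E^-,\ z\in\Fq .
\]
If $E$ is orthogonal, then $z$ is determined by $y$.

Let $E'$ be a space of the other type. The Heisenberg group of $E\otimes E'$, with law $(v,z)(v',z')=(v+v',z+z'+\half(v,v'))$, also acts on $\omega_{E,E'}$. For $x\in E'$, let $\omega_{E,E'}[x]$ be the subspace on which $e\otimes y'$ acts by $\psi((y',x))$ for all $y'\in E'$. Then $\omega_{E,E'}$ is the direct sum of these subspaces, and $G(E')$ permutes them as it permutes the vectors $x$.

\begin{lemma}\label{mixed}
As a representation of $G(E^-)\times \mathrm{Stab}_{G(E')}(x)$, the space $\omega_{E,E'}[x]$ is $\omega_{E^-,E'}$. The element $u(y,z)$ acts on it as the Heisenberg element $(y\otimes x,\half z(x,x))$.
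\end{lemma}

\begin{proof}
For $x=0$ this is the standard description of the invariants of the isotropic subspace $e\otimes E'$ \cite[Theorem 2.4]{Ge}. The character $\xi\circ\det$ of $G(E')$ occurring there is cancelled by our normalization. In general, $e'\otimes x$ carries $\omega_{E,E'}[0]$ onto $\omega_{E,E'}[x]$, and it commutes with $G(E^-)\times\mathrm{Stab}(x)$ and with $E^-\otimes E'$. Conjugation by $u(y,z)$ sends $e'\otimes x$ to
\[
\bigl((e'+y+ze)\otimes x,0\bigr)=(e'\otimes x,0)\,\bigl(y\otimes x,\half z(x,x)\bigr)\,(ze\otimes x,0),
\]
and the last factor acts trivially on $\omega_{E,E'}[0]$. In this identity we used that $(e',e)=-1$ if $E$ is symplectic and that $(x,x)=0$ if $E$ is orthogonal.
\end{proof}

For symplectic $E$, let $\omega_b$ be the representation of $G(E^-)\ltimes N$ on $\omega_{E^-,\langle b\rangle}$ in which $u(y,z)$ acts as $(y\otimes v_0,\half zb)$. This is the Weil representation of the Jacobi group for $\psi_b$, and it is irreducible under $N$. We also write $\omega_b$ for the Weil representation of any symplectic group for $\psi_b$.

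\subsection{Bessel and Fourier-Jacobi models}\label{models}
Fix $b\in\Fq^\times$. A \emph{model of corank $j$} in $E$ is a decomposition
\[
E=E_0\oplus\langle b\rangle\oplus\HH^r\ \ (\text{orthogonal},\ j=2r+1)\qquad\text{or}\qquad E=E_0\oplus\HH^r\ \ (\text{symplectic},\ j=2r).
\]
For $j\ge1$ the model has a \emph{leading vector} $e$, whose stabilizer we call $Q$. If $j=1$, then $e=v_0$ and $Q=G(E_0)$. If $j\ge2$, then $e$ is an isotropic basis vector of the first hyperbolic plane, $Q=G(E^-)\ltimes N$, and $E^-$ carries a model of corank $j-2$. For $j\geq 3$ we denote the leading vector of $E^-$ by $e^-$ and its stabilizer in $G(E^-)$ by $Q^-$.

For a representation $\tau$ of $G(E_0)$, define representations of $Q$ by
\[
\gamma_1(\tau)=\tau,\qquad\gamma_2(\tau)=\tau\otimes\omega_b,\qquad\gamma_j(\tau)=\Ind_{Q^-N}^{Q}\bigl(\gamma_{j-2}(\tau)\otimes\psi_{e^-}\bigr)\quad(j\ge3),
\]
where $\psi_{e^-}(u(y,z))=\psi((y,e^-))$. Put
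\[
\Gamma_0(\tau)=\tau\otimes\omega_b,\qquad\Gamma_j(\tau)=\Ind_Q^{G(E)}\gamma_j(\tau)\quad(j\ge1).
\]
By induction in stages, $\Gamma_j(\tau)=\Ind_H^{G(E)}(\tau\otimes\nu)$. Here $(H,\nu)$ is as in the introduction, with $\psi_b$ in place of $\psi$ in the symplectic case. The nonzero constants in the generic character do not matter, since they can be changed by conjugating with a diagonal torus.

\begin{proposition}\label{transfer}
Let $E$ have a model of corank $j\ge1$, let $\tau$ be a representation of $G(E_0)$, and let $E'$ be a space of the other type. If $E'$ has a model of corank $j-1$ with the same $b$ and with small space $E_0'$, then
\[
\Hom_{G(E)}\bigl(\Gamma_j(\tau),\omega_{E,E'}\bigr)\cong\Gamma_{j-1}(\tau'),\qquad\text{where }\tau'=\Theta_{E_0'}(\tau).
\]
If $E'$ has no such model, the left side is zero.
\end{proposition}

\begin{proof}
The left side is $A=\Hom_Q(\gamma_j(\tau),\omega_{E,E'})$. For $j=1$ the assertion follows from $\omega_{E,E'}=\omega_{E_0,E'}\otimes\omega_b$.

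Let $j\ge2$. Then $A$ is the direct sum of the spaces $A[x]=\Hom_Q(\gamma_j(\tau),\omega_{E,E'}[x])$, and $G(E')$ permutes them. By Lemma \ref{mixed}, the centre of the Heisenberg group $N$ (when $E$ is symplectic) acts on $\omega_{E,E'}[x]$ by $\psi(\half z(x,x))$. Also $N$ acts trivially on $\omega_{E,E'}[0]$, while it has no invariants in $\gamma_j(\tau)$. It follows that $A[x]=0$ unless
\[
(x,x)=b\quad(j=2),\qquad\qquad x\ne0\text{ and }(x,x)=0\quad(j\ge3).
\]
If there is no such $x$, then $E'$ has no model of corank $j-1$, and $A=0$. Otherwise these vectors form one orbit by Witt's theorem. Fix one of them, equal to the leading vector of the model in $E'$ if that model exists, and let $Q'$ be its stabilizer. Then $A=\Ind_{Q'}^{G(E')}A[x]$. We prove by induction on $j$ that $A[x]\cong\gamma_{j-1}(\tau')$ if the model exists, and that $A[x]=0$ if it does not.

If $j=2$, then $E'=E_0'\oplus\Fq x$ and $\omega_{E,E'}[x]=\omega_{E_0,E_0'}\otimes\omega_b$, with $N$ acting irreducibly on the second factor. So $A[x]=\tau'=\gamma_1(\tau')$.

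Let $j\ge3$, and write $Q'=G(E'^-)\ltimes N'$. The group $N$ acts on $\omega_{E,E'}[x]=\omega_{E^-,E'}$ through $E^-\otimes x$. Its $\psi_{e^-}$-eigenspace is thus the summand $\omega_{E',E^-}[e^-]$ formed with respect to the isotropic vector $x\in E'$. Frobenius reciprocity and Lemma \ref{mixed}, now applied to $E'$ and $x$, give
\[
A[x]=\Hom_{Q^-}\bigl(\gamma_{j-2}(\tau),\omega_{E^-,E'^-}\bigr),
\]
where $u(y,z)\in N'$ acts as $(e^-\otimes y,\half z(e^-,e^-))$.

If $j=3$, then $e^-=v_0$ and $E'^-=E_0'$, so $A[x]=\tau'\otimes\omega_b=\gamma_2(\tau')$. If $j\ge4$, then $e^-$ is isotropic. In this case $A[x]$ is the space $A^-$ attached to the pair $(E^-,E'^-)$, and $N'$ acts on each summand $A^-[x']$ by the character $\psi_{x'}$. By induction, $A^-=0$ if the model does not exist. If it does, the nonzero summands lie over the orbit of the leading vector $x^-$ of $E'^-$, and $A^-[x^-]=\gamma_{j-3}(\tau')$. Hence $A[x]$ is induced from $\gamma_{j-3}(\tau')\otimes\psi_{x^-}$, which is the definition of $\gamma_{j-1}(\tau')$.
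\end{proof}

\subsection{The see-saw identity}\label{seesaw}
A pair $(\pi,\pi')$ of framed representations is \emph{admissible} if they have the same type and their frames have opposite parities. Order the pair so that $j=n(\pi)-n(\pi')\ge0$, and write $w(\pi)-w(\pi')=\langle b\rangle$. Using the model with this $b$, put
\[
m(\pi,\pi')=m(\pi',\pi)=\langle\pi,\Gamma_j(\pi')\rangle .
\]
For $j=0$ the two orders give the same value, because $\overline{\omega_b}=\omega_{-b}$. This number is the Bessel multiplicity in the orthogonal case, and it is $m_{\psi_b}(\pi,\pi')$ in the symplectic case. We have
\begin{equation}\label{sym}
m(\pi,\pi')=m(\pi^c,\pi'^c)=m(\pi^t,\pi'^t)=m(\pi^*,\pi'^*).
\end{equation}
Indeed, multiplying the forms and $b$ by $a$ changes neither $H$ nor $\nu$. In the symplectic case, $t$ and $*$ preserve $w(\pi)-w(\pi')$. In the orthogonal case, $\det$ and $\chi$ restrict to the characters of the same name on $G(E_0)$ and are trivial on $N_r$.

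\begin{corollary}\label{ss}
Let $\pi$ and $\pi'$ be framed representations of different types, whose frames have opposite parities. Then for every $k\in\mathbb Z$,
\[
m(\Theta_k\pi,\pi')=m(\pi,\Theta_{1-k}\pi').
\]
\end{corollary}

\begin{proof}
For one parity of $k$ both lifts vanish, so let $k$ have the other parity. Exchanging $(\pi,k)$ with $(\pi',1-k)$ replaces $j=n(\pi)+k-n(\pi')$ by $1-j$. We may therefore assume that $j\ge1$.

Let $E'$ and $E_0$ be the spaces of $\pi$ and $\pi'$, and let $\langle b\rangle=w(\pi)-w(\pi')$. The space $E$ of $\Theta_k\pi$ has a model of corank $j$ with small space $E_0$. The space $E_0'$ of $\Theta_{1-k}\pi'$ exists exactly when $E'$ has a model of corank $j-1$, and it is then the small space of that model. Proposition \ref{transfer} gives
\[
m(\Theta_k\pi,\pi')=\bigl\langle\omega_{E,E'},\Gamma_j(\pi')\otimes\pi\bigr\rangle=\bigl\langle\Gamma_{j-1}(\Theta_{1-k}\pi'),\pi\bigr\rangle=m(\pi,\Theta_{1-k}\pi').\qedhere
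\]
\end{proof}

\section{The see-saw equations on symbols}\label{sec4}

Let $M$ be a function on ordered pairs of symbols of opposite parities, extended bilinearly. We call $M$ a \emph{see-saw function} if
\begin{align}
M(X^t,X'^t)&=M(X,X')&&\text{for $X,X'$ of opposite parities},\label{e1}\\
M(\theta_\kappa X,X')&=M(X,\theta_{1-\kappa}X')&&\text{for $X,X'$ of the same parity and }\kappa\in\half+\mathbb Z.\label{e2}
\end{align}

\begin{theorem}\label{rigid}
Every see-saw function $M$ equals $M(\one,\zero)\cdot g$.
\end{theorem}

Since $g(\one,\zero)=1$, this follows from Propositions \ref{exist} and \ref{unique} below.

\subsection{Existence}

\begin{proposition}\label{exist}
The function $g$ is a see-saw function.
\end{proposition}

\begin{proof}
Only \eqref{e2} needs proof. Identify partitions with Schur functions, which are orthonormal for the Hall inner product. Let $\sE$ and $\sH(u)$ be multiplication by $\sum_ie_i$ and by $\sum_ih_iu^i$, and let ${}^\perp$ denote the adjoint \cite[I.5]{M}. The operator $\sE^\perp$ is a ring homomorphism sending $h_i$ to $h_i+h_{i-1}$. Therefore
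\begin{equation}\label{comm}
\sE^\perp\sH(u)=(1+u)\,\sH(u)\sE^\perp .
\end{equation}
Let $X=(d;\alpha,\beta)$ and $X'=(d';\alpha',\beta')$. By the Pieri rules,
\begin{gather*}
g(X,X')=g(X',X)=\langle\sE\alpha,\alpha'\rangle\langle\beta,\sE\beta'\rangle\quad\text{if }d'=d-1,\\
\sum_\kappa z^{\kappa-1/2}\,\theta_\kappa X=z^{-d}\,\bigl(1-d;\ \sH(z^2)\beta,\ \sH(z^{-2})^\perp\alpha\bigr).
\end{gather*}
Put $F(X,X';z)=\sum_\kappa z^{\kappa-1/2}g(\theta_\kappa X,X')$. Equation \eqref{e2} for $g$ says that $F(X,X';z)=F(X',X;z^{-1})$. Both sides vanish unless $d+d'$ is $0$ or $2$. If $d+d'=0$, then
\[
F(X,X';z)=z^{(d'-d)/2}\,\langle\sE\sH(z^2)\beta,\alpha'\rangle\,\langle\alpha,\sE\sH(z^{-2})\beta'\rangle .
\]
If $d+d'=2$, then \eqref{comm} gives
\begin{align*}
F(X,X';z)&=z^{-d}\,\langle\sE\alpha',\sH(z^2)\beta\rangle\,\langle\beta',\sE\sH(z^{-2})^\perp\alpha\rangle\\
&=z^{(d'-d)/2}(z+z^{-1})\,\langle\sH(z^2)^\perp\alpha',\sE^\perp\beta\rangle\,\langle\sE^\perp\beta',\sH(z^{-2})^\perp\alpha\rangle .
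\end{align*}
Both expressions are unchanged when $X$ is exchanged with $X'$ and $z$ with $z^{-1}$.
\end{proof}

\subsection{Uniqueness}
For $X=(d;\alpha,\beta)$, put $\bar\alpha=(\alpha_2,\alpha_3,\dots)$ and
\[
h(X)=2\alpha_1+d,\qquad X^-=(1-d;\beta,\bar\alpha).
\]

\begin{lemma}\label{first}
Among the symbols $Z$ with $X\to Z$, the symbol $X^-$ is the unique one of smallest size, and $\|X\|-\|X^-\|=h(X)-\half$. Moreover, $\theta_{h(X)-1/2}X^-$ is the sum of $X$ and of symbols $X''$ with $h(X'')>h(X)$.
\end{lemma}

\begin{proof}
We have $X\to X^-$. If $X\to(1-d;\lambda,\mu)$, then $\lambda_i\ge\beta_i$ and $\mu_i\ge\alpha_{i+1}$ for all $i$. This gives the first assertion.

If $X^-\to X''=(d;\alpha'',\beta'')$, then $\alpha''_i\le\alpha_i$ for $i\ge2$ and $\beta_i''\le\beta_i$ for $i\ge1$. So $\|X''\|=\|X\|$ implies $\alpha_1''\ge\alpha_1$, with equality only for $X''=X$.
\end{proof}

\begin{proposition}\label{unique}
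A see-saw function $M$ with $M(\one,\zero)=0$ is zero.
\end{proposition}

\begin{proof}
Since $\theta_{1/2}\zero=\one$, equation \eqref{e2} gives $M(\zero,\one)=M(\one,\zero)=0$. So the hypotheses are symmetric in the two arguments of $M$.

Suppose that $M\ne0$. Let $S$ be the least value of $\|X\|+\|X'\|$ on pairs with $M(X,X')\ne0$, and call the pairs attaining it \emph{minimal}. There are finitely many of them. Let $h$ be the largest value of $h(Z)$ for $Z$ a member of a minimal pair. By symmetry we may choose a minimal pair $(X,X')$ with $h(X)=h$. Lemma \ref{first}, the maximality of $h$ and \eqref{e2} give
\begin{equation}\label{step}
0\ne M(X,X')=M(\theta_{h-1/2}X^-,X')=M(X^-,\theta_{3/2-h}X').
\end{equation}
The pairs on the right have total size $S+2-2h$. Hence $h\le1$.

Let $Z=(d;\alpha,\beta)$ be a member of any minimal pair. By \eqref{e1}, both $h(Z)=2\alpha_1+d$ and $h(Z^t)=2\beta_1-d$ are at most $1$. If $Z$ is even, this forces $Z=\zero$. If $Z$ is odd, one of the two numbers equals $1$, since they are odd and their sum is nonnegative. Thus $h=1$, $X$ is odd and $X'=\zero$.

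Now \eqref{step} says that $(X^-,\one)$ is a minimal pair. Its even member $X^-$ must then be $\zero$, which contradicts $M(\zero,\one)=0$.
\end{proof}

\section{The Gan-Gross-Prasad problem}\label{sec5}

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{product}]
Fix $\rho$ and $\rho'$, and symbols $Y$ and $Y'$ of opposite parities. For $X$ and $X'$ of opposite parities, the representations
\[
\pi=\pi[\rho,X,Y],\qquad\pi'=\pi[\rho',X',Y']
\]
form an admissible pair, and every admissible pair of irreducible representations arises in this way. Put $M(X,X')=m(\pi,\pi')$.

The invariance \eqref{sym} under $tc$ gives \eqref{e1}, by Proposition \ref{param}(ii). Corollary \ref{ss} and \eqref{theta} give \eqref{e2}: of the two representations being lifted one is symplectic and one is orthogonal, so the shifts by $\half$ cancel. Theorem \ref{rigid} now yields
\begin{equation}\label{A}
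m(\pi,\pi')=g(X,X')\,m(\sigma,\sigma'),\qquad\text{where }\sigma=\pi[\rho,\one,Y],\ \sigma'=\pi[\rho',\zero,Y'].
\end{equation}

Next apply \eqref{A} to the pair $(\sigma^*,\sigma'^*)$. By \eqref{sym} and \eqref{star}, the result is
\begin{equation}\label{B}
m(\pi,\pi')=g(X,X')\,g\bigl(X(\sigma^*),X(\sigma'^*)\bigr)\,m_0,\qquad m_0=m\bigl(\pi[-\rho,\one,U],\pi[-\rho',\zero,\zero]\bigr),
\end{equation}
where $U$ is $\one$ or $\one^t$. By invariance under $c$, the two choices of $U$ give the same number. So $m_0=m_0(\rho,\rho')$ depends only on $\rho$ and $\rho'$.

Put $Z=X(\pi^*)$ and $Z'=X(\pi'^*)$. These agree with $X(\sigma^*)$ and $X(\sigma'^*)$ up to transposition, and it remains to remove this ambiguity. By \eqref{B}, $m(\pi,\pi')\le g(X,X')\,m_0$. By \eqref{A} for the pair $(\pi^*,\pi'^*)$, $m(\pi,\pi')$ vanishes if $g(Z,Z')=0$. The same applies to $\pi^c$, and \eqref{star} shows that passing to $\pi^c$ transposes $Z$. Hence
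\begin{equation}\label{C}
m(\pi,\pi')\le g(X,X')\,g(Z,Z')\,m_0,\qquad m(\pi^c,\pi')\le g(X,X')\,g(Z^t,Z')\,m_0 .
\end{equation}
Passing to $\pi^c$ also replaces $\sigma$ by $\sigma^c$, and so transposes $X(\sigma^*)$. The sum $g(Z,Z')+g(Z^t,Z')$ is unchanged when either symbol is transposed. Adding \eqref{B} for $\pi$ and for $\pi^c$ therefore gives
\[
m(\pi,\pi')+m(\pi^c,\pi')=g(X,X')\bigl(g(Z,Z')+g(Z^t,Z')\bigr)m_0 .
\]
So both inequalities in \eqref{C} are equalities, and the first is the required formula.

Finally, apply the formula to $\pi[\rho,\one,\zero]$ or $\pi[\rho,\one^t,\zero]$, paired with $\pi[\rho',\zero,\one]$. These are $\pi_\rho$ with either even frame, and $\pi_{-\rho'}$ with an odd frame. Both values of $g$ are $1$, so $m_0=m_{\psi_b}(\pi_\rho,\pi_{-\rho'})$ for both square classes of $b$. Using $\pi[\rho,\zero,\one]$ and $\pi[\rho',\one,\zero]$ instead gives $m_0=m_\psi(\pi_{-\rho},\pi_{\rho'})$.
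\end{proof}

\subsection{Strongly relevant pairs}\label{relevant}
It remains to translate Theorem \ref{product} into the terms of \cite{W1}.

For a framed irreducible $\pi$, let $\pi^-$ be its first nonzero theta lift. Let $\ell(\pi)$ be the rank of the group of $\pi$ minus the rank of the group of $\pi^-$. By Proposition \ref{param} and Lemma \ref{first},
\[
\pi[\rho,X,Y]^-=\pi[\rho,X^-,Y],\qquad\ell(\pi[\rho,X,Y])=\lfloor h(X)/2\rfloor .
\]
Order an admissible pair $(\pi,\pi')$ so that $X=X(\pi)=(d;\alpha,\beta)$ is odd and $X'=X(\pi')=(d';\alpha',\beta')$ is even. We call the pair \emph{close} if $\ell(\pi')-\ell(\pi)\in\{0,1\}$. This is equivalent to $|h(X)-h(X')|=1$.

The following is the definition of \cite[\S6.3]{W1}, written for framed representations. Cuspidal supports inherit the frame.

\begin{definition}\label{def}
(1) Suppose that $d'\ne0$ or $X'=\zero$. The pair $(\pi,\pi')$ is \emph{relevant} if the two cuspidal supports are close.

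(2) Suppose that $d'=0$ and $X'\ne\zero$. The pair is \emph{relevant} if $(\pi,\pi')$ and $(\pi^-,\pi'^-)$ are close and $(\pi^{--},\pi'^{--})$ is strongly relevant.

The pair is \emph{strongly relevant} if both $(\pi,\pi')$ and $(\pi^*,\pi'^*)$ are relevant.
\end{definition}

Since $X^{--}=(d;\bar\alpha,\bar\beta)$, the total size of the four symbols decreases in (2), and the recursion ends. In \cite{W1} one may first have to replace the pair by $(\pi^t,\pi'^t)$, so as to make a value of $\ell$ nonnegative. The proof below is valid whether or not this is done at any step.

In Theorem \ref{main}(i), we give $\pi$ an even frame, of discriminant $\epsilon$ say, and give $\pi_1$ the frame $w(\pi)-\langle1\rangle$. Then $m(\pi,\pi_1)=m_\psi(\pi,\pi_1)$. The second frame has discriminant $\epsilon\cdot\epsilon_{-1}$, where $\epsilon_{-1}=\xi(-1)$. In the terminology of \cite{W1}, our two relevance conditions say that $(\pi,\pi_1)$ is $(\psi,\epsilon_{-1})$-relevant and that $(\pi_1,\pi)$ is $(\psi,+)$-relevant. Together they define a $(\psi,\epsilon_{-1})$-strongly relevant pair.

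\begin{proposition}\label{rel}
Let $(\pi,\pi')$ be an admissible pair of irreducible representations such that $m_0(\rho(\pi),\rho(\pi'))\ne0$, $X(\pi)\approx X(\pi')$ and $X(\pi^*)\approx X(\pi'^*)$. Then $(\pi,\pi')$ is strongly relevant if and only if $m(\pi,\pi')\ne0$.
\end{proposition}

\begin{proof}
We use induction on the total size of the four symbols. This size, the hypotheses and the value of $m$ are invariant under $t$ and $*$. By Theorem \ref{product}, it is therefore enough to prove the two implications
\[
m(\pi,\pi')\ne0\ \Longrightarrow\ (\pi,\pi')\text{ is relevant}\ \Longrightarrow\ g(X,X')=1 .
\]

Consider case (1) of Definition \ref{def}. By Theorem \ref{pan}(c), the cuspidal support $\pi_0$ of $\pi$ has $X(\pi_0)=(d_0;\varnothing,\varnothing)$ with $|d_0|=|d|$. By Theorem \ref{pan}(d), $\pi_0^-$ is the cuspidal support of $\pi^-$, so also $|1-d_0|=|1-d|$. Hence $d_0=d$, and similarly for $\pi'$. Relevance thus means that $|d-d'|=1$.

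This holds if $m(\pi,\pi')\neq0$, because then $g(X,X')=1$. Conversely, let $|d-d'|=1$ and suppose that $g(X,X')=0$. Since $X\approx X'$, we have $g(X,X'^t)=1$, so $|d+d'|=1$. This forces $d'=0$. Then $X'=\zero=X'^t$, a contradiction.

Consider case (2). The pairs $(\pi,\pi')$ and $(\pi^-,\pi'^-)$ are both close exactly when \eqref{g} holds for $i=1$. The conditions \eqref{g} for $i\ge2$ say that $g(X^{--},X'^{--})=1$. In particular $(\pi^{--},\pi'^{--})$ satisfies the hypotheses of the proposition, and the induction hypothesis applies to it.

If $m(\pi,\pi')\ne0$, then $g(X,X')=1$. Both pairs are then close, and \eqref{A} gives $m(\pi^{--},\pi'^{--})=m(\pi,\pi')\ne0$. So $(\pi,\pi')$ is relevant. If $(\pi,\pi')$ is relevant, then $m(\pi^{--},\pi'^{--})\ne0$ by induction. Hence $g(X^{--},X'^{--})=1$, and closeness gives $g(X,X')=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
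Frame $\pi$ and $\pi_1$ as above. By Proposition \ref{param}(i), the number $m_0$ of Theorem \ref{product} is $m_\psi(\pi_\rho,\pi_{\rho_1})$ in case (i) and $m_\psi(\pi_{-\rho},\pi_{\rho_1})$ in case (ii), and it does not depend on $\psi$. In both cases the two conditions on symbols read $X(\pi)\approx X(\pi_1)$ and $X(\pi^*)\approx X(\pi_1^*)$.

If one of these conditions fails, or if $m_0=0$, then $m(\pi,\pi_1)=0$ by Theorem \ref{product}, as asserted. Otherwise $m(\pi,\pi_1)$ is $m_0$ or $0$, and by Proposition \ref{rel} it is $m_0$ exactly when the pair is strongly relevant.

If all four bipartitions are empty, we are in case (1) of Definition \ref{def}. Relevance then means $|d-d'|=1$, which for such symbols is $g(X,X')=1$. So strong relevance implies the two conditions on symbols.
\end{proof}

\end{document}
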